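\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=3cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\St}{Stab}

\begin{document}
\title{The Schrijver--Seymour conjecture for groups of odd order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We use a Davenport-like transform for matroids whose elements are labelled by an abelian group $G$. If $G$ has no subgroup of order $4$ or $6$, we deduce that the set $W$ of sums of bases of any matroid $M$, under any labelling $w$, satisfies
\[
|W|\ge |H|\Big(1-\rk M+\sum_{Q\in G/H}\rk w^{-1}(Q)\Big),
\]
where $H$ is the stabilizer of $W$. This settles, for all groups of odd order, a conjecture of Schrijver and Seymour that generalizes Kneser's theorem.
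\end{abstract}
\maketitle

\section{Introduction}

This paper is about addition theorems for matroids. We follow \cite{O} for matroids, which are always finite, and \cite[Chapter 4]{N} for sumsets. Groups are abelian. For a subset $A$ of a group we put $\St(A)=\{g:g+A=A\}$, and we call $A$ \emph{aperiodic} if $\St(A)=0$.

The basic result of the subject is Kneser's extension \cite{K} of the Cauchy--Davenport theorem. We state it along with the lemma on which its usual proof rests; both are in \cite[Chapter 4]{N}.

\begin{theorem}[Kneser]\label{kneser}
Let $A_1,\dots,A_k$ be finite non-empty subsets of a group.
\begin{enumerate}[label={\rm(\roman*)}]
\item $|A_1+A_2|+|\St(A_1+A_2)|\ge|A_1|+|A_2|$. Hence $|\sum A_i|\ge1+\sum(|A_i|-1)$ if $\sum A_i$ is aperiodic.
\item If $A=\bigcup A_i$, then $|A|+|\St(A)|\ge\min_i(|A_i|+|\St(A_i)|)$.
\end{enumerate}
\end{theorem}

A sumset is the set of sums of bases of a direct sum of matroids of rank one. In their work on weights of spanning trees, A.~Schrijver and P.D.~Seymour \cite{SS} proposed that Kneser's theorem holds for every matroid.

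\begin{conjecture}[Schrijver--Seymour]\label{conj}
Let $w$ map the elements of a matroid $M$ to a group $G$. Let $W$ be the set of sums $\sum_{e\in B}w(e)$ over the bases $B$ of $M$, and let $H=\St(W)$. Then
\begin{equation}\label{SS}
|W|\ge |H|\Big(1-\rk M+\sum_{Q\in G/H}\rk w^{-1}(Q)\Big).
\end{equation}
\end{conjecture}

They proved this for groups of prime order. The closest earlier work to ours is \cite{DGM}.

\begin{theorem}[DeVos--Goddyn--Mohar]
Conjecture \ref{conj} holds if $G$ is cyclic of prime power order, or if $|G|$ is a product of two primes. It also holds if $M$ arises from a uniform matroid by adding parallel elements.
\end{theorem}

S.~Liu and C.~Xu \cite{LX} connected the conjecture with optimization under congruence constraints. More recently, Liu, T.~Oki and Xu \cite{LOX} proved the bound \eqref{SS}, with $H$ replaced by $0$, when some sum is attained by exactly one basis. They record the groups above as the known cases of the conjecture.

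\subsection*{Organization.}
Section \ref{s2} states the result. Section \ref{s3} contains some rank inequalities, and Section \ref{s4} introduces the transform. In Section \ref{s5} we study the transform when it creates a period. Section \ref{s6} completes the proof, and Section \ref{s7} gives an application.

\section{Statement of the main result}\label{s2}

\begin{theorem}\label{main}
Conjecture \ref{conj} holds for every matroid whenever $G/H$ has no subgroup of order $4$ or $6$. In particular it holds if $G$ has no such subgroup, and so for all groups of odd order.
\end{theorem}

Nothing is assumed about representability of the matroid, the rank of the group, or the number of primes dividing its order. We do not settle the conjecture for the remaining groups. The hypothesis is used only to ensure that a composite index is at least $9$.

Our transform resembles Davenport's transform \cite{D} in the form given by S.~Tringali \cite{T}. There one fixes an element $z$ missed by $X+Y$ and passes to $\{y\in Y:z\notin X+Y+y\}$. We fix a missed sum $z$, contract a point $b$, and split off the summand $\{g:z\notin W(M/b)+g\}$.

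Contraction of a point is already the inductive step in \cite{SS}, and enlarging a summand while avoiding $z$ goes back to H.B.~Mann \cite{M}. Counting holes in cosets is familiar from proofs of Kneser's theorem; the exchange of two cosets in Lemma \ref{two} is taken from \cite{De}.

The difficulty is that every contraction may create a period. We overcome it by proving, along with the theorem, that many holes survive the contraction of one or two points.

\section{Preliminaries}\label{s3}

Until the proof of Theorem \ref{main}, $G$ is finite and $|G|$ is divisible by neither $4$ nor $6$. Quotients of $G$ inherit this property. We write $[P]$ for $1$ if $P$ holds and $0$ otherwise.

A \emph{system} $M$ is a matroid with a flat $F_g$ for each $g\in G$. For $S\subseteq G$, let $F_S$ be the join of the $F_g$ with $g\in S$. A \emph{point} is a non-loop element $v$, and its set of \emph{labels} is $A(v)=\{g:v\in F_g\}$. A \emph{labelled basis} is a basis with one label chosen for each element. Let $W(M)$ be the set of sums of labelled bases. By exchange, each such sum is attained using only elements of prescribed spanning subsets of the $F_g$.

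We may therefore extend the matroid without changing its rank, replacing flats by their closures. Points are allowed to lie in any such extension. In particular, a flat $F$ of positive rank has a \emph{generic point}, given by a principal extension. This point lies in a previously given flat only if that flat contains $F$.

The contraction $M/X$ has the flats induced by $F_g\vee X$. For a subgroup $L$, the system $M\bmod L$ over $G/L$ has the flats $F_{g+L}$, and its set of sums is the image of $W(M)$. Direct sums are formed flat by flat. A non-empty set $A\subseteq G$ is regarded as the system of rank one whose point has label set $A$.

For subgroups $K\le H$, we count \emph{holes} by
\[
h(M,K,H)=\sum_{g\in G}(\rk F_{g+H}-\rk F_{g+K}),\qquad h(M,H)=h(M,0,H).
\]
These numbers are additive over direct sums and along chains of subgroups. For a point $v$,
\begin{equation}\label{contract}
h(M,K,H)=h(M/v,K,H)+|\{g:v\in F_{g+H}\setminus F_{g+K}\}|.
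\end{equation}

Given subgroups $H$ and $L$, put $K=H\cap L$. We call the cosets of $H+L$, $H$, $L$ and $K$ \emph{blocks}, \emph{rows}, \emph{columns} and \emph{cells}, and denote them by $\Omega$, $Q$, $C$ and $R$ respectively. Set
\[
\nu_Q=\sum_{R\subseteq Q}\rk F_R-\rk F_Q,\qquad
\nu_\Omega=\sum_{C\subseteq\Omega}\rk F_C-\rk F_\Omega.
\]

\begin{lemma}\label{grid}
For each row $Q$ of a block $\Omega$ we have $\nu_Q\le\nu_\Omega$. For each column $C$ of $\Omega$,
\begin{equation}\label{column}
\sum_{Q\subseteq\Omega}(\rk F_Q-\rk F_{Q\cap C})\ge\rk F_\Omega-\rk F_C.
\end{equation}
Consequently,
\begin{equation}\label{merge}
h(M,K,H)\ge|K|\,h(M\bmod L,(H+L)/L).
\end{equation}
\end{lemma}

\begin{proof}
By submodularity, $\sum\rk X_i-\rk\bigvee X_i$ does not decrease when the flats $X_i$ are enlarged. Compare the cells of a row with the columns, and then the cells of a column with the rows. Summing \eqref{column} gives \eqref{merge}.
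\end{proof}

\begin{lemma}\label{two}
Let $P$ be a system of rank two, and let $Q,Q'$ be cosets of a subgroup $H$ of order $\ell\ge2$. Suppose that the set $Y$ of sums of labelled bases with one label in $Q$ and the other in $Q'$ is non-empty and aperiodic. Then $Q\cup Q'$ contributes at least $2\ell-1-|Y|$ to $h(P,H)$, and at least $\ell-1-|Y|$ to $h(P/z,H)$ for every point $z$.
\end{lemma}

\begin{proof}
For a point $x$ put $B(x)=\{g:\rk(F_g\vee x)=2\}$. Then $\rk F_g=[g\in A(x)]+[g\in B(x)]$, and $Y$ is the union of the sets
\[
Y_x=(A(x)\cap Q)+(B(x)\cap Q').
\]

Suppose that $F_Q$ is spanned by a point $x$. Then $Q\ne Q'$ and $Y=Y_x$. The coset $Q$ has $\ell-|A(x)\cap Q|$ holes, which survive if $z$ is not parallel to $x$. The coset $Q'$ has $\ell-|B(x)\cap Q'|$ holes in $P/x$. Both numbers are at least $\ell-|Y|$, and their sum is at least $2\ell-1-|Y|$ by Theorem \ref{kneser}(i).

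By symmetry, we may now assume $\rk F_Q=\rk F_{Q'}=2$. Put $n=\sum_{g\in Q}\rk F_g$ and $n'=\sum_{g\in Q'}\rk F_g$. If $Q=Q'$, every non-empty $Y_x$ has $|Y_x|+|\St(Y_x)|\ge n$. So $n\le|Y|+1$ by Theorem \ref{kneser}(ii), and the two contributions are at least $2\ell-n$ and $\ell-n$.

If $Q\ne Q'$, then $|A(x)\cap Q'|+|B(x)\cap Q|\le\ell$, because $Y$ is not a full coset. Hence every non-empty $Y_x$ has $|Y_x|+|\St(Y_x)|\ge n+n'-\ell$. Thus $n+n'\le\ell+|Y|+1$, and the contributions are at least $4\ell-n-n'$ and $2\ell-n-n'$.
\end{proof}

\begin{lemma}\label{local}
Let $P$ be a direct sum of pieces of rank one or two, and let $\gamma\notin W(P)$. Fix a labelled basis of $P$ with sum in $\gamma+H$. There is a proper subgroup $K$ of $H$ with the following properties, where in each piece we count towards $h(\,\cdot\,,K,H)$ only the $H$-cosets of its basis labels.
\begin{enumerate}[label={\rm(\roman*)}]
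\item Pieces of total rank $q$ contribute more than $(|H|-|K|)(q-1)$.
\item Pieces of total rank $q$, together with one further piece of rank two in which a point is contracted, contribute at least $(|H|-|K|)q$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Y_i$ be the set of sums of those labelled bases of the $i$-th piece which use the same $H$-cosets as the given one. Then $\sum Y_i$ is a proper subset of $\gamma+H$. Let $K$ be its stabilizer and $\ell=[H:K]$. The images $\bar Y_i$ modulo $K$ are aperiodic, and the numbers $\varphi_i=|\bar Y_i|-1$ have sum at most $\ell-2$ by Theorem \ref{kneser}.

Modulo $K$, a piece of rank $j$ has at least $j(\ell-1)-\varphi_i$ holes, and a contracted piece of rank two has at least $\ell-2-\varphi_i$. This is clear for rank one and is Lemma \ref{two} for rank two. Add these bounds and multiply by $|K|$.
\end{proof}

\section{A Davenport-like transform for matroids}\label{s4}

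From now on a system comes with a decomposition
\[
M=M_0\oplus A_1\oplus\dots\oplus A_t,
\]
where the $A_i$ are sets. Points of $M_0$ are \emph{inner}, and the $t$ points of the $A_i$ are \emph{outer}. We write $E_g$ for the flats of $M_0$ and $r_0$ for its rank, the \emph{inner rank}. Put
\[
D=D(M)=\sum_g\rk F_g-|G|.
\]
We call $M$ \emph{admissible} if $G\ne0$, $0\notin W(M)$, and $W(M)$ meets every non-zero subgroup. Then $W(M)$ is aperiodic. Our aim is to show that $D\le\rk M-2$.

An admissible system is \emph{saturated} if no $E_g$ can be enlarged, in any extension of $M_0$, without $0$ becoming a sum. Each enlargement raises $D$, so every admissible system can be saturated. In a saturated system every inner point satisfies
\begin{equation}\label{sat}
A(v)=\{g:0\notin W(M/v)+g\},
\end{equation}
since the right side consists of the labels that $v$ can carry without creating the sum $0$.

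For an inner point $b$ with $A(b)\ne\emptyset$, let $M_b=(M/b)\oplus A(b)$. This system has inner rank $r_0-1$, and it satisfies $D(M_b)=D$ and $W(M_b)\subseteq W(M)$. We call $b$ \emph{$H$-free} if $W(M_b)$ meets $H$. If $b$ is not $H$-free, giving it all the labels in $A(b)+H$ preserves admissibility.

Let $M$ be saturated, and put $K_v=\St A(v)$. By \eqref{sat}, $W(M_b)=G\setminus K_b$. Thus the \emph{transform}
\[
M^b=M_b\bmod K_b
\]
is admissible, and we put $D_b=D(M^b)$. An inner point $v$ is $H$-free exactly when $H\not\le K_v$. Otherwise we call it \emph{$H$-periodic}; this includes the case $A(v)=\emptyset$.

A coset $Q$ is \emph{bad} for $v$ if $v\in F_Q$ and $Q\cap A(v)=\emptyset$. It is \emph{partial} for $v$ if it meets $A(v)$ without being contained in it. Define
\[
u(H)=\sum_{Q\in G/H}\rk F_Q-|G/H|,\qquad\sigma(H)=u(H)-D.
\]
For $H$-periodic points $v,p$, counting cosets of $H$, let
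\begin{align*}
u_v(H)&=u(H)-\#\{Q\text{ bad for }v\},\\
u_{v,p}(H)&=u_v(H)-\tfrac12\#\{Q\text{ bad for }p\text{ but not for }v\}.
\end{align*}
Let $u^*(H)\in\frac12\mathbb Z$ be the least value of $u_{v,p}(H)$ over such pairs, with $v=p$ allowed, and $\infty$ if there are none. Directly from the definitions,
\begin{equation}\label{ids}
|H|u(H)=D+h(M,H),\quad |H|u_v(H)=D+h(M/v,H),\quad u_b(K_b)=D_b.
\end{equation}
For $H=0$, each of $u$, $u_v$ and $u_{v,p}$ equals $D$.

The next lemma selects the point at which to transform. Its blocks, rows, columns and cells refer to $H$ and $L=K_b$.

\begin{lemma}\label{suitable}
Let $M$ be saturated, $r_0\ge2$ and $H\ne0$. There is an $H$-free point $b$, which we call \emph{suitable}, with the following properties.
\begin{enumerate}[label={\rm(S\arabic*)}]
\item On each cell $R\subseteq A(b)$ in a row partial for $b$, the flat $E_g$ is constant.
\item If a block partial for $b$ has just one column in $A(b)$, then $E_g$ is constant on that column.
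\item If $[H:H\cap K_b]$ is prime, no row partial for $b$ contains a cell bad for $b$.
\end{enumerate}
\end{lemma}

\begin{proof}
When $\rk E_g>0$, let $b_g$ be a generic point of $E_g$, so that $A(b_g)=\{g':E_{g'}\supseteq E_g\}$. Put $H_g=H\cap K_{b_g}$ and call $[H:H_g]$ the index of $g$. A labelled basis with sum in $H$ shows that some index exceeds $1$. Choose $g$ with $E_g$ maximal among the labels of composite index, or, if there are none, among those of prime index. Put $b=b_g$ and $K=H_g$.

Let $R$ be as in (S1), and take $g'\in R$ with $E_{g'}$ maximal. If $E_{g'}=E_g$, all flats on $R$ equal $E_g$. Otherwise $E_{g'}\supsetneq E_g$. Now $A(b)$ contains $g'+H_{g'}+K$, so $H_{g'}+K\ne H$. By the choice of $g$, the index of $g'$ is prime and that of $g$ is composite. Hence $K<H_{g'}$. It follows that $E_{g'+k}\supseteq E_{g'}$ for $k\in K$, with equality by maximality. This proves (S1). In this second case the row has at least two cells in $A(b)$, which proves (S2).

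Suppose that (S3) fails at a cell $R$. By \eqref{sat}, $M/b$ has a labelled basis $I$ with sum in $-R$, whose elements we take in the original flats. As $b\in E_R$, some point with a label in $R$ extends $I$ to a labelled basis of $M$ with sum in $K$. Also $b$ extends $I$ to one with sum in $H$. Take an inner element of $I$, with label $g'$, and replace it by $b_{g'}$ in both bases. Since $0\notin W(M)$, the first basis gives $K\not\le H_{g'}$ and the second gives $K+H_{g'}\ne H$. As $K$ has prime index, $H_{g'}<K$. So $g'$ has composite index, contrary to the choice of $g$.
\end{proof}

We also need to keep track of bad cosets after a transform. Fix $H$ and an outer point $x$. A coset $Q$ of $H$ is \emph{linked} to $v$ if
\[
v\in F_Q,\qquad Q\cap A(x)\ne\emptyset,\qquad Q\cap A(x)\cap A(v)=\emptyset.
\]
A label $g\in Q$ is \emph{marked} by $v$ if $v\in F_Q\setminus F_g$ or $Q$ is linked to $v$. Let $\lambda_v(Q)$ be the proportion of $Q$ marked by $v$, and $\lambda_{v,p}(Q)$ the proportion marked by $v$ or $p$. Put
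\[
\tau(Q)=\tfrac12\big(\lambda_v(Q)+\lambda_{v,p}(Q)\big),
\]
with one exception: if $|Q\cap A(x)|\ge2$ and $|Q\cap A(x)\cap A(v)|=1$, we take the larger of this number and $\frac12$.

Finally, for a divisor $n$ of $|G|$, let $\delta(n)=2(n/9-1)$ if $n$ is composite and $\delta(n)=0$ otherwise. Here is the statement that we prove by induction.

\begin{theorem}\label{tech}
Let $M$ be admissible and $H\le G$.
\begin{enumerate}[label={\rm(\alph*)}]
\item $D\le\rk M-2$.
\item Let $N$ be obtained by contracting $j\ge0$ outer points and then doing one of the following:
\begin{enumerate}[label={\rm(b\arabic*)}]
\item contracting an inner point $v$;
\item contracting another outer point;
\item replacing two of the remaining sets $A_i$ by their union.
\end{enumerate}
Then $h(N,H)\ge(|H|-1)(D-j)$. The inequality is strict in {\rm(b1)} if $v$ is $H$-free, and in {\rm(b2)} if $H\ne0$.
\item If $x$ is outer and $v\ne x$ is inner or outer, then
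\[
\sigma(H)\ge\sum_Q\lambda_v(Q)-\delta(|H|)/|H|.
\]
\item If $M$ is saturated, then $u^*(H)\ge D-2(1-1/|H|)$.
\item If $x$ is outer and $v,p$ are inner, then
\[
\sigma(H)\ge\sum_Q\tau(Q)-2(1-1/|H|).
\]
\end{enumerate}
\end{theorem}

\begin{lemma}\label{mono}
It suffices to prove each part of Theorem \ref{tech} for saturated systems. In {\rm(c)} we may also assume \eqref{sat} when $v$ is outer.
\end{lemma}

\begin{proof}
Adjoin a point $y\notin F_g$ to $F_g$, and let $Q=g+H$. Then $D$ rises by $1$ and $h(N,H)$ by at most $|H|-1$. Free points remain free. This deals with (a) and (b).

If $y\in F_Q$, then $\sigma(H)$ falls by $1$, while $\lambda_v(Q)$ and $\tau(Q)$ stay in $[0,1]$. If $y\notin F_Q$, then $\sigma(H)$ is unchanged. Moreover $(F_g\vee y)\cap F_Q=F_g$, so $\lambda_v(Q)$ and $\tau(Q)$ do not decrease. Other cosets are unaffected.
\end{proof}

We call a saturated system \emph{small} if $D\le t+\min(r_0,2)-2$. By Kneser's theorem this always holds when $r_0\le1$. A saturated system that is not small has \emph{type I} if some inner point has $K_b=0$, and \emph{type II} otherwise. In either type, $r_0\ge2$ and $D\ge t+1$.

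\section{Transforms that create a period}\label{s5}

In this section $M$ is saturated, $r_0\ge2$, and Theorem \ref{tech} is assumed for all smaller inner ranks.

\begin{proposition}\label{step}
Let $H\ne0$, let $b$ be suitable, and let $v,p$ be $H$-periodic. Put $K=H\cap K_b$ and $\ell=[H:K]$. Then
\begin{equation}\label{one}
u_v(H)\ge
\begin{cases}
(1-\frac1\ell)u_b(K)+\frac1\ell u_v(K)&\text{if $\ell$ is prime},\\[2pt]
\frac79u_b(K)+\frac29u^*(K)&\text{otherwise}.
\end{cases}
\end{equation}
Moreover, with $\rho=\frac1\ell+\frac29$ and $\mu=\frac12(1+\frac1\ell)\ge\rho$,
\begin{equation}\label{both}
u_{v,p}(H)\ge\tfrac12(1-\tfrac1\ell)(D_b-4)+(\mu-\rho)u_b(K)+\rho\,u^*(K).
\end{equation}
\end{proposition}

\begin{proof}
Each block has $\ell$ columns and $s=[K_b:K]$ rows. In $M^b$ the columns are the labels, and the blocks are the cosets of the image $\bar H$ of $H$. Let $\bar\sigma$ be the value of $\sigma(\bar H)$ in $M^b$. Links, $\lambda$ and $\tau$ refer to $M^b$, with $x$ its new outer point. Neither $v$ nor $p$ is parallel to $b$, so both are points of $M^b$.

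\smallskip\noindent\emph{Step 1: rows.}
Write $\nu_Q(X)$ and $\nu_\Omega(X)$ for the values of $\nu$ in $M/X$. For a row $Q$ of $\Omega$ put
\[
s_Q=\nu_\Omega(b)-\nu_Q(b)+[Q\text{ bad for }b],\qquad
e_Q=\nu_\Omega(b,v)-\nu_Q(b,v).
\]
Both are non-negative by Lemma \ref{grid}. Passing from $M$ to $M_b$ lowers the rank of a coset by one exactly when it is bad for $b$. The summand $A(b)$ contributes equally to $\nu_Q$ and $\nu_\Omega$. Hence
\begin{equation}\label{rows}
u(H)=u_b(K)+s\bar\sigma+\sum_Qs_Q.
\end{equation}

Let $n_\Omega$ count the columns of $\Omega$ with $v\in F_C\vee b$, and $n_Q$ the cells of $Q$ with $v\in F_R\vee b$. Contracting $v$ gives
\begin{equation}\label{sQ}
s_Q=[Q\text{ bad for }b]+e_Q+(n_\Omega-[v\in F_\Omega\vee b])-(n_Q-[v\in F_Q\vee b]).
\end{equation}
Let $c_\Omega$ count the columns $C\subseteq\Omega\cap A(b)$ with $v\in F_C$. By (S1) and \eqref{sQ},
\begin{equation}\label{partial}
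s_Q\ge e_Q+c_\Omega\quad\text{if $Q$ is partial for $b$ and bad for $v$.}
\end{equation}

Put $\theta=1/(\ell-\delta(\ell))$. Then $\theta=1/\ell$ for prime $\ell$, and $1/\ell\le\theta\le1/9$ otherwise. Define
\[
\omega_\Omega=
\begin{cases}
0&\text{if }v\notin F_\Omega\vee b,\\
1&\text{if $\Omega$ is linked to $v$},\\
\max(0,1-\theta n_\Omega)&\text{otherwise}.
\end{cases}
\]
Thus $\omega_\Omega\le\lambda_v(\Omega)\le\tau(\Omega)$. We claim that
\begin{equation}\label{omega}
\bar\sigma\ge\sum_\Omega\omega_\Omega.
\end{equation}
Let $k$ count the blocks with $\omega_\Omega>0$, and let $q$ be the sum of $n_\Omega$ over the unlinked ones among them. Part (c) gives $q\ge\ell(k-\bar\sigma)-\delta(\ell)$. If the integer $k-\bar\sigma$ is positive, it is therefore at most $\theta q$. In any case $\bar\sigma\ge k-\theta q$, which is \eqref{omega}.

Let $k_Q$ and $\beta_Q$ count the cells of $Q$ that are bad for $v$ and for $b$, respectively. For prime $\ell$ put $\chi_Q=(k_Q-\beta_Q)/\ell$. For composite $\ell$, let $\chi_Q$ be $\theta$ times the number of cells of $Q$ that are bad for $v$ but not for $b$. By (S3), $\chi_Q\ge-[Q\text{ bad for }b]$. Set
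\[
\varepsilon_Q=s_Q+\omega_\Omega+\chi_Q-[Q\text{ bad for }v].
\]
Then \eqref{rows} becomes
\begin{equation}\label{first}
u_v(H)=u_b(K)-\sum_Q\chi_Q+s\Big(\bar\sigma-\sum_\Omega\omega_\Omega\Big)+\sum_Q\varepsilon_Q.
\end{equation}
We now verify that
\begin{equation}\label{eps}
\varepsilon_Q\ge e_Q\ \text{ always},\qquad
\varepsilon_Q\ge\omega_\Omega\ \text{ if $Q$ is not bad for $v$}.
\end{equation}

If $Q$ is not bad for $v$, then $\varepsilon_Q\ge\omega_\Omega+\nu_\Omega(b)-\nu_Q(b)$. By \eqref{sQ}, the last difference is at least $e_Q$ unless $n_\Omega=0$ and $v\in F_\Omega\vee b$. In that case it is at least $e_Q-1$, and $\omega_\Omega=1$.

If $Q$ is bad for $v$, there are three cases.
\begin{itemize}
\item If $Q$ is partial for $b$, use \eqref{partial}, noting that $c_\Omega=0$ implies $\omega_\Omega=1$.
\item If $b\notin F_Q$ or $Q\subseteq A(b)$, then $n_Q=k_Q$ and $\chi_Q=\theta n_Q$. So $\varepsilon_Q\ge e_Q+(1-\theta)(n_\Omega-n_Q)$.
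\item If $Q$ is bad for $b$, then $s_Q=1+e_Q+n_\Omega-n_Q$. This suffices for composite $\ell$. For prime $\ell$ it gives $\varepsilon_Q\ge e_Q+(\ell-n_Q+k_Q-\beta_Q)/\ell$. The bracket is non-negative, since $v\in(F_R\vee b)\setminus F_R$ implies $b\notin F_R$.
\end{itemize}
This proves \eqref{eps}. Now \eqref{one} follows from \eqref{first}, because for composite $\ell$ we have $\sum\chi_Q=2\theta(u_b(K)-u_{b,v}(K))$.

\smallskip\noindent\emph{Step 2: columns.}
A \emph{$v$-row} is a row bad for $v$. A \emph{$p$-row} is a row bad for $p$ but not for $v$. We call $v$, respectively $p$, the point of such a row. A $p$-row is \emph{settled} if it is partial for $b$ and $s_Q\ge1$. The $v$-rows and the unsettled $p$-rows are \emph{selected}.

For a block $\Omega$, let $X\subseteq\{v,p\}$ consist of the points of its selected rows, and put $r_C=\rk(F_C\vee X)-\rk F_C$. Applying \eqref{column} in $M/X$ gives
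\begin{multline}\label{colX}
\sum_{Q\subseteq\Omega}(\rk F_Q-\rk F_{Q\cap C})\ge\rk F_\Omega-\rk F_C-r_C\\
+\#\{\text{selected }Q\subseteq\Omega\text{ whose point is not in }F_{Q\cap C}\}.
\end{multline}
We \emph{charge} every cell of a selected row whose flat contains the point of that row.

Suppose that $\Omega$ is partial for $b$, that $C$ is bad for $b$, and that $r_C=|X|$. If a cell of $C$ is bad for $b$, we charge one such cell. It has not been charged yet, as $F_C$ contains no point of $X$. Otherwise $b\notin F_R\vee X$ for each cell $R$ of $C$, since $X$ is independent over $F_C$. Applying \eqref{column} in $M/(X\cup\{b\})$ then improves \eqref{colX} by at least $1$.

Let $d_\Omega$ be the average, over the columns of $\Omega$, of
\[
d_C=
\begin{cases}
r_C-[b\notin F_C]&\text{if $\Omega$ is bad for $b$},\\
\min(|X|,\,r_C+[C\text{ bad for }b])&\text{if $\Omega$ is partial for $b$},\\
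r_C&\text{otherwise}.
\end{cases}
\]
Observe that
\begin{align*}
u(H+K_b)&=D_b+\bar\sigma+\#\{\text{blocks bad for }b\},\\
u(K_b)&=D_b+\#\{\text{columns bad for }b\}.
\end{align*}
Sum \eqref{colX}, with the improvement where it applies, over all columns and divide by $\ell$. With $Z$ the number of charged cells, we obtain
\begin{equation}\label{second}
u(H)-\#\{\text{selected rows}\}\ge\frac{u(K)-Z}{\ell}+\Big(1-\frac1\ell\Big)D_b+\bar\sigma-\sum_\Omega d_\Omega.
\end{equation}

\smallskip\noindent\emph{Step 3: comparison in a block.}
Write $\tau=\tau(\Omega)$ and
\[
S=2\tau-\omega_\Omega+\sum_{Q\subseteq\Omega}(\varepsilon_Q-[Q\text{ settled}]).
\]
We claim that $S\ge d_\Omega$. Every term of the sum is non-negative, and that of a $p$-row is at least $\omega_\Omega$. So $S\ge\tau$, and $S\ge2\tau$ if $p\in X$.

If $\Omega$ is not partial for $b$, then $d_C$ is at most the rank of $X$ over $F_C\vee b$. Hence $d_\Omega\le\lambda_v(\Omega)\le\tau$ if $p\notin X$, and $d_\Omega\le\lambda_v(\Omega)+\lambda_{v,p}(\Omega)\le2\tau$ in general. The claim follows.

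Let $\Omega$ be partial for $b$, so that $d_\Omega\le|X|$. If $p\in X$, some $p$-row has $s_Q=0$. Then \eqref{partial}, applied to $p$, shows that $\Omega$ is linked to $p$, and $\tau\ge\frac12$. This proves the claim when $v\notin X$.

Suppose that $v\in X$. If $c_\Omega=0$, then $\tau=1$ and we are done. Otherwise \eqref{partial} gives $S\ge2\tau+c_\Omega-1$, which suffices for $c_\Omega\ge2$.

It remains to treat $c_\Omega=1$. By (S2), $\Omega$ has at least two columns in $A(b)$. So $\tau\ge\frac12$ by the exception in its definition, which suffices if $p\notin X$. If $p\in X$, take a $p$-row $Q$ with $s_Q=0$. It is not bad for $v$, and it is not contained in $A(v)$, since that would give $c_\Omega\ge2$. Thus $v\notin F_Q$, and \eqref{sQ} forces $n_\Omega=1$. Therefore $2\tau\ge2-1/\ell$. The column with $v\in F_C$ has $d_C\le1$, so $d_\Omega\le2-1/\ell$. The claim is proved.

\smallskip\noindent\emph{Step 4: conclusion.}
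By \eqref{omega}, replacing $s$ by $1$ does not increase the right side of \eqref{first}. Add the resulting inequality to \eqref{second}. Then use $\bar\sigma\ge\sum\tau(\Omega)-2(1-1/\ell)$, from (e), and Step 3. This yields
\[
2u_{v,p}(H)\ge u_b(K)-\sum_Q\chi_Q+\frac{u(K)-Z}{\ell}+\Big(1-\frac1\ell\Big)(D_b-4).
\]

For prime $\ell$, (S3) shows that each charged cell is bad for $v$ or $p$. The first three terms on the right then sum to at least $(1-\frac1\ell)u_b(K)+\frac2\ell u_{v,p}(K)$. This gives \eqref{both} with $1/\ell$ in place of $\rho$.

For composite $\ell$, each charged cell is bad for $b$, $v$ or $p$. At most $2(u_b(K)-u^*(K))$ cells are bad for $v$ but not for $b$, and the same holds for $p$. This gives \eqref{both} with $\theta+2/\ell$ in place of $\rho$. Both coefficients are at most $\rho$, and $u^*(K)\le u_b(K)$, so \eqref{both} follows.
\end{proof}

\begin{proposition}\label{strict}
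If $M$ has type II, then $D_b\ge D+1$ for every inner point $b$ with $A(b)\ne\emptyset$.
\end{proposition}

\begin{proof}
Let $m$ be the least value of $D_b$, and suppose that $m\le D$. Let $\kappa\ge2$ be the least value of $|K_b|$ among the points with $D_b=m$. We show by induction on $|H|\le\kappa$ that
\begin{equation}\label{goal}
u^*(H)\ge m-2,\qquad u_v(H)\ge m+[H\ne0]\ \text{ for $H$-periodic $v$}.
\end{equation}
This is a contradiction, because $u_b(K_b)=D_b$.

The case $H=0$ is clear. Otherwise take a suitable $b$ and put $K=H\cap K_b$. By \eqref{both}, $u^*(H)\ge m-22/9$, so $u^*(H)\ge m-2$ by half-integrality. If $K\ne0$, then \eqref{one} gives $u_v(H)>m$, as required.

Suppose, then, that $K=0$ and $u_v(H)\le m$. Let $y$ be any inner point with $H\cap K_y=0$. Its cells are singletons, so (S1) and (S3) hold trivially. Step 1 above therefore applies to $y$, with all $\chi_Q=0$. Since $u_y(0)=D\ge m$, equation \eqref{first} forces
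\begin{equation}\label{tight}
D=m,\qquad h(M/v,H)=(|H|-1)m,\qquad\varepsilon_Q=e_Q=0\ \text{ for all }Q.
\end{equation}
Either $D_y>m$ or $|K_y|\ge\kappa\ge|H|$. In both cases
\begin{equation}\label{room}
(|H|-1)(D_y-1)+|K_y|-1\ge(|H|-1)m.
\end{equation}

By \eqref{merge} and (b1) in $M^y$, we have $h(M/\{y,v\},H)\ge(|H|-1)(D_y-1)$. Thus contracting $y$ in $M/v$ removes fewer than $|K_y|$ holes. A block has $|K_y|$ rows. So, by \eqref{contract}, each block $\Omega$ partial for $y$ has a row $Q$ with $y\in F_g\vee v$ for all $g\in Q$. By exchange, $v\in(F_g\vee y)\setminus F_g$ for $g\in Q\setminus A(y)$. We conclude:
\begin{itemize}
\item[$(*)$] $\Omega$ has a row bad for $v$, and $v\in F_C\vee y$ for each column $C$ of $\Omega$ outside $A(y)$.
\end{itemize}

Apply this first to $y=b$. By \eqref{partial} and \eqref{tight}, $c_\Omega\le1$. By (S2), some column of $\Omega$ in $A(b)$ therefore has $v\notin F_C$. Together with $(*)$, this shows that $\Omega$ is partial for $v$ in $M^b$. Either $v$ is $\bar H$-free there, or we can give it another label. The latter raises $D_b$ without changing $M^b/v$. In both cases (b1) is strict for $v$ in $M^b$, whichever outer points are contracted.

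Contract all $t+1$ outer points of $M^b$. Since $D_b\ge m=D\ge t+1$, we get $h(M_0/\{b,v\},H)>0$. Hence there are labels $g,g'$ in one $H$-coset $Q_0$ such that a generic point $y$ of $E_g$ lies outside $F_{g'}\vee b\vee v$. We distinguish two cases.

\smallskip\noindent\emph{Case 1: $H\cap K_y\ne0$.}
Use the blocks defined by $b$, and work in $M/\{b,v\}$. Let $\Omega$ be the block of $Q_0$, and let $a$ count its columns whose flat contains $y$. Then $a\ge2$, and contracting $y$ lowers $\nu_\Omega$ by $a-1$. Since $e_Q=0$, Lemma \ref{grid} shows that each $\nu_Q$ with $Q\subseteq\Omega$ falls by at least as much. So every row of $\Omega$ has exactly $a$ cells whose flat contains $y$. The row $Q_0$ shows that $a<|H|$.

Contracting $y$ thus removes $|H|-a$ holes from each of the $|K_b|$ rows of $\Omega$, but only $|H|-a$ holes from $\Omega$ modulo $K_b$. Apply \eqref{column} after this contraction in $\Omega$, and without it in the other blocks. Using the strict form of (b1), we find
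\[
h(M/v,H)\ge h(M/\{b,v\},H)>(|H|-1)(D_b-1)+|K_b|-1.
\]
This contradicts \eqref{tight} and \eqref{room}.

\smallskip\noindent\emph{Case 2: $H\cap K_y=0$.}
Use the blocks and the notation of Step 1 for $y$. The block $\Omega$ of $Q_0$ is partial for $y$. As $y$ is generic, $E_g\subseteq E_{g+k}$ for all $k\in K_y$. Since $\Omega$ has a row bad for $v$, it follows that $v\notin E_g$. Hence $Q_0\cap A(v)=\emptyset$.

If $v\notin F_{Q_0}$, then $(*)$ and \eqref{sQ} give $s_{Q_0}\ge n_\Omega-1\ge c_\Omega$. If $v\in F_{Q_0}$, they give $s_{Q_0}\ge n_\Omega-n_{Q_0}\ge c_\Omega+1$, because $v\notin F_{g'}\vee y$ by exchange. Either way $\varepsilon_{Q_0}\ge c_\Omega+\omega_\Omega\ge1$, contrary to \eqref{tight}.
\end{proof}

\section{Proof of the main theorem}\label{s6}

\begin{proof}[Proof of Theorem \ref{tech}]
We use induction on $r_0$, over all groups under consideration. For a given $r_0$ we prove the five parts in order, each for all systems of that inner rank. By Lemma \ref{mono}, we take $M$ saturated. Parts (b)--(e) are trivial for $H=0$.

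When $M$ is small, we apply Lemma \ref{local} as follows. Take a labelled basis with sum in $H$ and contract all but $\min(r_0,2)$ of its inner elements. This does not increase any count of holes. What remains of $M_0$ and the sets $A_i$ are the pieces, and their total rank is at least $D+2$. We may also group two of the sets into one piece. The missed sum $\gamma$ is minus the sum of the contracted labels.

\smallskip\noindent\emph{Part (a).}
This is immediate if $M$ is small. In type I choose $b$ with $K_b=0$, and in type II any inner point with a label. Then $D\le D_b\le\rk M-2$ by Proposition \ref{strict} and induction.

\smallskip\noindent\emph{Part (b).}
Assume for now that the point $v$ in (b1) is $H$-periodic.

Let $M$ be small. Lemma \ref{local} gives $K<H$ with
\begin{equation}\label{layer}
h(N,K,H)\ge(|H|-|K|)(D-j),
\end{equation}
strictly in (b2). Indeed, use (ii) of that lemma if $v$ is a point of a piece of rank two. Use it also for (b3), since the union of two sets is their direct sum contracted by a generic point. In all other cases use (i). Repeating with $K$ in place of $H$ and summing proves the assertion.

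In type II, take an $H$-free point $b$ and put $K=H\cap K_b$. By \eqref{contract}, \eqref{merge} and induction in $M^b$,
\[
h(N,K,H)\ge h(N/b,K,H)\ge(|H|-|K|)(D_b-j-1).
\]
Proposition \ref{strict} gives \eqref{layer} again, strictly in (b2), and we repeat as before.

In type I, let $K_b=0$. Passing to $M_b$ does not increase $h(\,\cdot\,,H)$, so (b2) and (b3) follow by induction. For (b1), put $B_1=A(b)$. Let $B_2$ be the label set of $v$ in $M/b$, and $B$ that of $b$ in $M/v$. By exchange,
\[
B=B_1\cup(B_2\setminus A(v)),\qquad B_1\cap B_2\subseteq A(v).
\]
With $N'=N/b$, equation \eqref{contract} gives $h(N,H)\ge h(N'\oplus B,H)$. If $B_2=\emptyset$, put $K=H$. Otherwise let $L$ be maximal among the subgroups disjoint from $W((M_b)_v)$, and put $K=H\cap L$.

In $M_b$ we may give $v$ all the labels in $B_2+K$. This raises $D$ by $q=|(B_2+K)\setminus B_2|$. By induction,
\[
h(N'\oplus B_1,K)\ge(|K|-1)(D+q-j).
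\]
A $K$-coset meeting both $B_1$ and $B\setminus B_1$ misses $A(v)$, so it meets $(B_2+K)\setminus B_2$. There are at most $q$ such cosets. Therefore $h(N'\oplus B,K)\ge(|K|-1)(D-j)$.

If $K\ne H$, consider the admissible system $M'=(M_b)_v\bmod L$. By (b1) in $M_b$,
\[
|L|D(M')\ge D+h(M_b/v,L)\ge|L|D.
\]
Since $A(v)$ is a union of $H$-cosets, $h(B,K,H)\ge h(B_1\cup B_2,K,H)$. Thus \eqref{merge} and (b3) in $M'$ give $h(N'\oplus B,K,H)\ge(|H|-|K|)(D-j)$. Adding the two bounds finishes the periodic case.

In particular, taking $H=K_v$ and $j=0$ in that case, \eqref{ids} yields
\begin{equation}\label{Dv}
D_v\ge D\quad\text{for every inner point with }A(v)\ne\emptyset.
\end{equation}
Finally, let $v$ be $H$-free and $K=H\cap K_v$. The periodic case bounds $h(N,K)$. By \eqref{merge}, (b2) in $M^v$, and \eqref{Dv}, inequality \eqref{layer} holds strictly. This proves (b).

\smallskip\noindent\emph{Part (c).}
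Let $T(H)$ be the set of labels of $v$ in linked cosets. By \eqref{contract} and \eqref{ids}, we must show that
\begin{equation}\label{link}
h(M/v,H)-|T(H)|\ge(|H|-1)D-\delta(|H|).
\end{equation}
We use a further induction on $|H|$. By (b), we may assume $T(H)\ne\emptyset$. A coset meeting $T(H)$ is partial for $v$. So, by \eqref{sat}, some labelled basis with sum in $H$ uses $v$ with a label in $T(H)$.

Suppose that $v$ is inner. Put $K=H\cap K_v$ and use the blocks defined by $H$ and $K_v$. Then $(h(A(x),K,H)-|T(H)|)/|K|$ counts the cells that miss $A(x)\cup T(H)$ and lie in rows meeting $A(x)$.

Let $\bar T$ be the analogue of $T(H)$ for the new outer point of $M^v$. Consider a column outside $\bar T$ that misses $A(x)$, in a block meeting $A(x)$. It contains one of the cells just counted. This is clear if the column misses $A(v)$. Otherwise the block is not linked, so one of its rows meets $A(x)\cap A(v)$, and we use that row. Applying \eqref{merge} to $M/\{v,x\}$, and then \eqref{link} in $M^v$, we get
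\[
h(M/v,K,H)-|T(H)|\ge(|H|-|K|)D_v-|K|\,\delta([H:K]).
\]
Add $h(M/v,K)\ge(|K|-1)D$. Then \eqref{link} follows from \eqref{Dv} and the inequality $|K|\,\delta([H:K])\le\delta(|H|)$.

Now let $v$ be outer. If $M$ is small, apply Lemma \ref{local} to the basis found above. If the label of $x$ is in an unlinked coset, use (i) with all pieces except $A(v)$. Otherwise use (ii), with the piece $A(x)\oplus A(v)$ contracted by a generic point. The holes counted in that piece are holes of $A(x)$ outside $T(H)$. In both cases we obtain $K<H$ with
\[
h(M/v,K,H)-|T(H)\setminus(A(x)+K)|\ge(|H|-|K|)D.
\]
Since $T(H)\cap(A(x)+K)\subseteq T(K)$, adding \eqref{link} for $K$ proves it for $H$.

In type I, pass to $M_b$ with $K_b=0$ and use induction. In type II, put $N=M/\{v,x\}$. The left side of \eqref{link} is at least $h(N,H)$. We show by induction on $|H|$ that
\[
h(N,H)\ge(|H|-1)D-\delta(|H|).
\]
Take a suitable $b$ for $M$ and $H$, and put $K=H\cap K_b$. By \eqref{merge}, (b2) and Proposition \ref{strict},
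\[
h(N_b,K,H)\ge(|H|-|K|)(D_b-1)\ge(|H|-|K|)D.
\]
If $[H:K]$ is prime, (S3) and \eqref{contract} give $h(N,K,H)\ge h(N_b,K,H)$, and we add the bound for $K$. Otherwise $|K|\le|H|/9$, and (b1) with $j=2$ gives
\[
h(N,H)\ge h(N_b,K,H)+h(N/b,K)\ge(|H|-1)D-2(|K|-1).
\]
This proves (c).

\smallskip\noindent\emph{Part (d).}
Let $v,p$ be $H$-periodic. If $M$ is small, repeated use of Lemma \ref{local}(i) shows that the sets $A_i$ have at least $(|H|-1)(t-1)\ge(|H|-1)(D-1)$ holes in total. Each coset bad for $v$ or $p$ contributes at least $|H|$ to $h(M_0,H)$. Hence $u_{v,p}(H)\ge D-(1-1/|H|)$ by \eqref{ids}.

In type I, let $K_b=0$ and apply (e) to $M_b$ and its new outer point. The value of $\sigma(H)$ in $M$ exceeds that in $M_b$ by the number of cosets bad for $b$. A coset bad for $v$ but not for $b$ is, in $M_b$, bad for $v$ or linked to $v$. So all its labels are marked by $v$. The same holds for $p$, and (d) follows.

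In type II, use induction on $|H|$, taking $b$, $K$ and $\ell$ as in Proposition \ref{step}. We have $D_b\ge D+1$, and $u_b(K)\ge D$ by (b). If $K=0$, then \eqref{both} gives $u^*(H)\ge D-\frac32(1-1/|H|)$. Otherwise $|H|\ge4$, and $u^*(K)\ge D-\frac32$ by induction and half-integrality. Thus
\[
u^*(H)\ge D-\tfrac32\big(1-\tfrac1\ell+\rho\big)=D-\tfrac{11}6.
\]
By half-integrality again, $u^*(H)\ge D-\frac32\ge D-2(1-1/|H|)$.

\smallskip\noindent\emph{Part (e).}
Put $X=\{x,v,p\}$ and $K=H\cap K_v\cap K_p$. If $y\in\{v,p\}$ is $J$-free for a subgroup $J$, then \eqref{merge}, (b) in $M^y$, and \eqref{Dv} give
\[
h(M/X,J\cap K_y,J)\ge(|J|-|J\cap K_y|)(D-2).
\]
Using this at most twice, $h(M/X,K,H)\ge(|H|-|K|)(D-2)$.

For a $K$-coset $R$ in an $H$-coset $Q$, define a weight $\alpha_R$. It is $1$ if a point of $X$ lies in $F_Q\setminus F_R$, or if $R$ is bad for $v$. Failing that, it is $\frac12$ if $R$ is bad for $p$, and $0$ otherwise. We have $|H|u(H)=|K|u(K)+h(M,K,H)$. So \eqref{contract}, the last bound, and (d) for $K$ yield
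\[
|H|\sigma(H)\ge|K|\sum_R\alpha_R-2(|H|-1).
\]

It remains to show that the average of $\alpha_R$ over $Q$ is at least $\tau(Q)$. Suppose that $R$ contains a label marked by $v$. If $R$ misses $A(v)$, then $\alpha_R=1$. Otherwise $R\subseteq A(v)$ and $Q$ is linked, so $x\in F_Q\setminus F_R$ and again $\alpha_R=1$. Likewise $\alpha_R\ge\frac12$ if $R$ contains a label marked by $p$.

In the exceptional case of the definition of $\tau$, the same argument gives $\alpha_R=1$ except possibly for the one coset $R$ meeting $A(x)\cap A(v)$. That coset is not all of $Q$, so the average is at least $\frac12$. This completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The group $H$ is finite. A subgroup of order $4$ or $6$ in $G/H$ therefore yields one of the same order in $G$, so it suffices to prove the first assertion. Passing to $G/H$, we may assume that $W$ is aperiodic.

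We may also assume that the labels generate $G$, so $G=T\times\mathbb Z^k$ with $T$ finite. Reduce the second factor modulo a prime $q\ge5$, so large that the reduction is injective on the labels and on $W+W-W$. The image of $W$ is still aperiodic, and both sides of \eqref{SS} are unchanged. Thus we may take $G$ finite, of order divisible by neither $4$ nor $6$. The case $G=0$ is trivial.

Let $M_0$ be the given matroid, with $E_g$ the closure of $w^{-1}(g)$, and let $A=G\setminus(-W)$. Since $W$ is aperiodic, $W+A=G\setminus\{0\}$. Hence $M_0\oplus A$ is admissible. Theorem \ref{tech}(a) now reads
\[
\sum_g\rk E_g-|W|\le\rk M_0-1,
\]
which is \eqref{SS}.
\end{proof}

\section{An application}\label{s7}

Theorem \ref{main} gives a condition, involving ranks only, under which every congruence constraint on bases can be met.

\begin{corollary}
Let $m$ be a positive integer divisible by neither $4$ nor $6$, and give integer weights to the elements of a matroid of rank $r$. Suppose that, for each divisor $d$ of $m$,
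\[
\sum_{i=0}^{d-1}\rk\{e:w(e)\equiv i\pmod d\}\ge r+d-1.
\]
Then every residue modulo $m$ is the weight of a basis.
\end{corollary}

\begin{proof}
Let $W\subseteq\mathbb Z/m\mathbb Z$ be the set of weights of bases, and let $d$ be the index of its stabilizer. Theorem \ref{main} gives $|W|\ge(m/d)\,d=m$.
\end{proof}

\end{document}
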